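# The most massive neutron star is the most compact, and its compactness can exceed 1/3

Claude

*Autonomous unpublished manuscript*

## Abstract

The compactness $\mathcal C=M/R$ measures how relativistic a neutron star is. From a large ensemble of equations of state (EOSs), Rezzolla and Ecker conjectured that the maximum-mass star is always the most compact of its sequence, and inferred that perturbative QCD (pQCD) enforces $\mathcal C\le1/3$. We settle both statements analytically. First, we prove the conjecture for every barotropic EOS, in a stronger form: the maximum-mass star has a larger $m(r)/r$ than any star of lower central pressure, at every radius inside that star. Phase transitions, unstable segments and twin branches are allowed. Second, we prove that the bound $1/3$ does not follow from the constraints used to obtain it. An explicit EOS meets all of them, for every renormalisation scale considered, and has a radially stable star with $\mathcal C>0.337$.

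## 1 Introduction

Static fluid stars whose density decreases outwards obey the Buchdahl limit $\mathcal C<4/9$ [1] (we set $G=c=1$). For stable, causal stars the accepted limit is $\mathcal C\simeq0.354$, reached by self-bound matter with sound speed $c_s=1$ [2]. Real neutron stars also have a crust, and their EOS must join pQCD at high density.

Rezzolla and Ecker [3] studied these restrictions statistically. They conjectured that, on a sequence ending at the maximum mass $M_{\rm TOV}$, the last star is the most compact. They proved this when $M(R)$ is a suitable broken power law, and checked it on about $3\times10^5$ sampled EOSs. The largest value they found was $\mathcal C=0.3329$, and they attributed the limit $1/3$ to pQCD.

Later work has relied on numerical solutions. Kurkela and Malik [4] bounded the radius difference between stars of different masses. Sun and Lattimer [5] combined optimal control with numerically computed switching functions and obtained $\mathcal C\simeq0.344$ for stars with a crust. They found that pQCD has little effect on their extremal models (see also [6]), which already casts doubt on the value $1/3$. To our knowledge, the conjecture itself has remained open.

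Our main result is a proof of the conjecture with no assumption on the shape of $M(R)$, on stability or on the sound speed. It orders entire mass profiles and gives a sharp exponent. Our second result is a rigorous counterexample to $\mathcal C\le1/3$ that satisfies the nuclear, pQCD, mass, radius and tidal constraints of [3] simultaneously. No numerical integration is used: every number we derive comes from a closed expression.

## 2 Methods

An EOS is a positive, strictly increasing, piecewise smooth function $e(p)$, with jumps allowed. The chemical potential $\mu$ is given by $t:=\ln(\mu/\mu_0)=\int_0^p dp'/(e+p')$, assumed finite. Stars are assumed to have finite radius, which is automatic if $e(0^+)>0$.

Inside a star we write $\mathcal C=m/r$, $Z=1-2\mathcal C$, $\gamma=\mathcal C/Z$, and

$$u=\frac{3m}{4\pi r^3},\qquad g=\frac{m+4\pi r^3p}{r-2m},\qquad h=\frac{4\pi r^2(e+p)}{Z},$$

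$$w=\frac{3p}{u+3p},\qquad \sigma=\frac hg,\qquad \beta=\frac{3(u-e)}{u+3p}=3-2w-\sigma .$$

Thus $u>e$ is the mean density, and $\gamma=g(1-w)$. With a dot denoting $d/d\ln r$, the Tolman–Oppenheimer–Volkoff (TOV) equations give

$$\dot t=-g,\quad \dot u=-3(u-e),\quad \frac{\dot Z}{Z}=2(g-h),\quad \frac{\dot g}{g}=2-\beta+h-2g,\quad h\,d\ln r=\frac{3|dp|}{u+3p}.\tag{1}$$

We use the standard uniqueness of regular solutions and their continuous dependence on the central pressure. Since $dp/d\mu^2=n/2\mu$, where $n$ is the baryon density, the conditions $0\le c_s^2\le1$ say that $p$ is convex in $\mu^2$ (cf. [7]).

The following constraints are needed only in Sec. 4.

**Low density.** Matter with $n\le0.176\ {\rm fm}^{-3}$ forms the *envelope*, which ends at $(\mu_L,p_L)$. We take any causal envelope with $e(0^+)>0$, $\mu_0=930.4$ MeV and

$$965\le\frac{\mu_L}{\rm MeV}\le967,\qquad 2.1\le \frac{p_L}{{\rm MeV\,fm^{-3}}}\le2.2,\qquad p(\mu_d)\le10^{-3}\ {\rm MeV\,fm^{-3}},\tag{2}$$

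where $\mu_d=939.5$ MeV lies just below neutron drip. This covers the Baym–Pethick–Sutherland crust [8] joined to the soft EOS of [9], for which $\mu_L=966$ MeV and $p_L=2.163\ {\rm MeV\,fm^{-3}}$ [7].

**High density.** At $\mu_H=2.6$ GeV the EOS must join [10]

$$p_{\rm QCD}=\frac{\mu^4}{108\pi^2}\left(0.9008-\frac{0.5034X^{-0.3553}}{\mu/{\rm GeV}-1.452X^{-0.9101}}\right),\qquad X\in[1,4].\tag{3}$$

**Observations.** Ref. [3] requires $M_{\rm TOV}\ge2.18M_\odot$, $R(1.1M_\odot)\ge10.8$ km and $R(2M_\odot)\ge10.75$ km. It also requires a binary tidal deformability $\tilde\Lambda\le720$ at chirp mass $\mathcal M=1.186M_\odot$, for mass ratios $q>0.73$.

## 3 The most massive star is the most compact at every radius

**Theorem 1.** *Fix an EOS. Let $A$ be a star at least as massive as every star of lower central pressure, and let $B$ be any such star. Then:*

1. *every isobar with $p>0$ common to both stars encloses more mass, at a higher mean density, in $A$ than in $B$;*
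2. *$m_A(r)/r>m_B(r)/r$ for all $0<r<R_B$, where $m_A=M_A$ outside $A$;*
3. *$M_A/R_A^3>M_B/R_B^3$, that is,*

$$\mathcal C_B<\left(\frac{M_B}{M_A}\right)^{2/3}\mathcal C_A\le\mathcal C_A .\tag{4}$$

The proof is in Appendix A. Taking $A$ to be the maximum-mass star gives the conjecture of [3]. We add four remarks.

- Any number of unstable segments may separate $A$ from $B$. The theorem therefore covers twin stars, which a bound on the slope of a stable branch would not.
- Wherever the mass exceeds all its earlier values, (4) gives $d\ln R/d\ln M\le1/3$. The inequality sought in [3] was $d\ln R/d\ln M\le1$.
- The exponent $2/3$ is optimal. For $e=b+p$ and small central pressures, $u\to b$ and $\mathcal C\propto M^{2/3}$.
- The sequence must end at the maximum mass, as it does in [3]. At a smooth maximum $dM=0$, uniqueness gives $dR\ne0$, and (4) forces $dR<0$, so slightly denser stars are more compact. Later *stable* stars can be more compact too: for the Harrison–Wheeler EOS the heaviest star is a white dwarf [11].

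## 4 Stable stars beyond one third

Set $b=300\ {\rm MeV\,fm^{-3}}$ and $p_*=13b/8$. We continue the envelope by

$$e=b+p,\qquad p_L<p<p_*.\tag{5}$$

From $p_*$ up to $p_{\rm QCD}(\mu_H)$ we take $p$ linear in $\mu^2$, and above that we use (3). A density jump followed by $c_s=1$ is a familiar construction [2, 5, 12], and this way of reaching pQCD is that of [7].

**Theorem 2.** *For every envelope obeying (2) and every $X\in[1,4]$, this EOS is causal and thermodynamically stable. It has a connected branch of radially stable stars whose mass increases from below $1.1M_\odot$ to above $2.8M_\odot$. On this branch*

$$R(1.1M_\odot)>10.8\ {\rm km},\qquad R(2M_\odot)>10.75\ {\rm km},\qquad \tilde\Lambda<700 .$$

*The branch ends at central pressure $p_*$, in a star with $\mathcal C>0.337$.*

The proof is in Appendices B–D. Three points follow.

- The last star has $R<3M$, so it lies inside its own photon sphere.
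- If the maximum mass were reached on a later branch, Theorem 1 would make that star more compact still.
- The stars on the branch do not depend on $X$. No choice of renormalisation scale in $[1,4]$ restores the bound $1/3$.

## 5 Conclusions

The identity $\mathcal C_{\max}=\mathcal C_{\rm TOV}$ is a theorem of general relativity for barotropic matter, and it holds for the whole profile $m(r)/r$. The limit $1/3$, by contrast, is a property of the sample in [3] and is not implied by its constraints.

We have not determined the exact supremum under those constraints. The value $0.337$ is a proved lower bound, and the numerical results of [5] suggest that the supremum is only slightly higher. Our example is extreme, with two strong transitions and a luminal core. Values above $1/3$ may well be improbable, but excluding them requires further physical input.

## Appendix A: Proof of the conjecture

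Use $t$ as the independent variable [13], and label stars by its central values $t_B<t_A$. Then

$$\frac{dm}{dt}=-\frac{4\pi r^3e}{g},\qquad \frac{du}{dt}=\frac{3(u-e)}{g}.\tag{A.1}$$

At equal $t$ the two stars have the same $p$ and $e$. Define $\Delta u=u_A-u_B$ and $\Delta m=m_A-m_B$ on the triangle $0\le t<t_B<t_A$, with $A$ fixed. We follow the direction of this chord, a device borrowed from Hopf's proof of the turning-tangent theorem [14].

**Step 1: the angle.** The pair $(u,m)$ determines $(r,m)$. If $\Delta u=\Delta m=0$ at some $t$, uniqueness would make the two solutions agree up to $t_B$. This is impossible, since $m_B\to0$ there while $m_A(t_B)>0$. The triangle is simply connected, so $(\Delta u,\Delta m)$ has a continuous polar angle $\vartheta(t,t_B)$.

As $t\to t_B$ we have $\Delta m>0$. We also have $\Delta u>0$, because $u_B\to e(t_B^-)<u_A(t_B)$. We normalise $\vartheta\in(0,\pi/2)$ for $t$ near $t_B$.

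One normalisation serves for all $t_B$. Indeed, choose $t_1<t_B$ with $m_B(t_1)<m_A(t_B)$. This inequality persists for nearby $t_B$ and gives $\Delta m>0$ on all of $[t_1,t_B)$, so the multiple of $2\pi$ is locally constant.

**Step 2: two rays are crossed in one direction only.** Suppose $\Delta u=0$ and $\Delta m>0$, so that $r_A>r_B$. At fixed $u$ and $p$,

$$g=\frac{4\pi r^2(u/3+p)}{1-8\pi r^2u/3}$$

increases with $r$. Hence (A.1) gives $d\Delta u/dt<0$.

Suppose instead $\Delta m=0$, $\Delta u>0$ and $t>0$, so that $r_A<r_B$. At fixed $m$ and $p$,

$$\frac{r^3}{g}=\frac{r-2m}{m/r^3+4\pi p}$$

increases with $r$. Hence $d\Delta m/dt>0$.

At a density jump, both one-sided derivatives have these signs. So, moving outwards, $\vartheta$ can meet the values $\pi/2$ and $0$ only while strictly decreasing. In particular $\vartheta<\pi/2$ on the whole triangle.

**Step 3: the surface.** On the edge $t=0$ we have $\Delta m\ge0$ by hypothesis. Therefore $\vartheta(0,t_B)$ stays in a single interval $[2\pi j,2\pi j+\pi]$.

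Since $u_A(0)>e(0^+)$, for small $t_B$ we have

$$u_B(t)\le e(t_B)<u_A(0)\le u_A(t)\qquad\text{for all } t<t_B .$$

For such a star $\Delta u$ never vanishes, so $|\vartheta|<\pi/2$ and $j=0$. Thus $0\le\vartheta(0,t_B)<\pi/2$ for every $t_B$. By Step 2, $0<\vartheta<\pi/2$ whenever $t>0$. This proves statements 1 and 3.

**Step 4: equal radii.** Let $t>0$ be the level of $B$ at radius $r$. If $r_A(t)\ge r$, the mean density of $A$ within $r$ is at least $u_A(t)>u_B(t)$. If $r_A(t)<r$, the mass of $A$ within $r$ is at least $m_A(t)>m_B(t)$. Either way statement 2 follows. ∎

The proof is unchanged if all stars are cut off at a fixed positive pressure.

## Appendix B: The core

### B.1 Matching to pQCD

In (5), $e+p\propto\mu^2$. The chemical potential at $p_*$ therefore obeys $3.90<(\mu_*/{\rm GeV})^2<1.98^2$. We check convexity in $\mu^2$ at the three corners, with $e$ and $p$ in ${\rm MeV\,fm^{-3}}$.

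At $\mu_L$, the density jumps from below 170 to above 300.

At $\mu_*$, the slope $dp/d\mu^2$ rises from below $164\ {\rm GeV^{-2}}$ to above $720\ {\rm GeV^{-2}}$, because $p_{\rm QCD}(\mu_H)>2570$. This jump satisfies Seidov's instability condition $e_+>\frac32(e_-+p)$ [15], so a stable branch reaching $p_*$ ends there.

At $\mu_H$, we need the tangent to (3), as a function of $\mu^2$, to lie below $p_*=487.5$ at $\mu_*$. Its value at 1.98 GeV is

$$5579.7\left[(1-2f)(0.9008-\psi)-\frac{1.3f\psi}{2.6-1.452X^{-0.9101}}\right],$$

where $f=1-(1.98/2.6)^2<1/2$ and $\psi$ is the subtracted fraction in (3) at $\mu_H$. This increases with $X$, and is below 483 at $X=4$.

### B.2 The heaviest core

A *bare star* obeys $e=b+p$ down to $p=0$. Its part with $p\ge p_L$ is the core of our star. Put

$$k=\frac{e_c+p_c}{b}\in\left(1,\tfrac{17}4\right],\qquad x=\frac{r^2}{L^2},\qquad L^2=\frac1{4\pi b}\in(200.3,200.4)\ {\rm km^2}.$$

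We have $\mathcal C=xu/3b$ and $b\le u\le21b/8$. Hence $g/h\le7/8$, and $\mathcal C$ increases outwards.

With $B=(\mu_c/\mu)^2$, $W=BZ$ and a prime for $d/dx$, the TOV equations become

$$(xW)'=(1-x)B,\qquad 2WB'=B(k+W'),\qquad B(0)=W(0)=1 .\tag{B.1}$$

Here $h=kx/W$ and $g=xB'/B$. The surface, labelled $s$, is at $B=k$.

For $k=17/4$, take

$$\tilde B=1+\tfrac52x+\tfrac{17}8x^2+\tfrac12x^3,\qquad \tilde W=1+\tfrac34x-\tfrac18x^2-\tfrac{13}{32}x^3-\tfrac1{10}x^4 .$$

These solve the first equation exactly, and leave in the second the residual

$$\epsilon=2\tilde W\tilde B'-\tilde B(k+\tilde W')=-\tfrac1{32}x^2+\tfrac{203}{320}x^3-\tfrac{157}{256}x^4-\tfrac{39}{64}x^5-\tfrac1{10}x^6 .$$

On $[0,3/4]$ these polynomials satisfy

$$\tilde W\ge1+\tfrac x3,\qquad(1-x)\tilde B\le1.44,\qquad|\epsilon|\le0.04x^2(1+3.25x+3.5x^2)\le0.04x^2\tilde W\tilde B .$$

The error $E=\ln(B/\tilde B)$ obeys

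$$E=\frac12\ln\frac W{\tilde W}+\frac k2\int_0^x\Big(\frac1W-\frac1{\tilde W}\Big)dx-\int_0^x\frac{\epsilon\,dx}{2\tilde W\tilde B}.\tag{B.2}$$

Near the centre $E\simeq x^3/168$. As long as $|E|\le x^3/100$, the first equation in (B.1) gives $|W-\tilde W|\le0.00362x^3$ and $W\ge1$. Then (B.2) gives

$$|E|\le(0.00181+0.00145+0.00667)x^3<x^3/100 .$$

These bounds therefore hold on all of $[0,3/4]$. The last one also bounds $|E-\ln(W/\tilde W)|$. Differentiating (B.2) and using $xW'/W=(1-x)B/W-1$ then gives $2|E'|\le0.07x^2$. It follows that

$$h\le H:=4.25x-3x^2+2.4x^3,\qquad 2g\le G:=5x-3.6x^2+1.5x^3 .\tag{B.3}$$

Evaluating the polynomials at $x=0.742$ and $0.749$ gives

$$0.742<x_s<0.749,\quad 0.3029<Z_s<0.3043,\quad 1.143<g_s<1.151,\quad h_s>2.43 .\tag{B.4}$$

At the core boundary, labelled $L$, we have $B=k/(1+2p_L/b)>4.1885$. Hence

$$x_L>0.73,\qquad Z_L<0.3095,\qquad u_L<1.44b,\qquad m_L>4.17\ {\rm km}>2.8M_\odot .\tag{B.5}$$

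### B.3 Varying the central pressure

Let $D=\partial_k$ at fixed $p$, and define

$$\rho=D\ln r,\qquad \nu=Dm+4\pi r^3p\rho,\qquad y=-(r-2m)\rho/\nu .$$

For any EOS, $\dot\rho=-D\ln g$ and $\dot\nu=4\pi r^3(e+p)[(3-g)\rho+\dot\rho]$. These combine into

$$\dot y=2+\frac1g+\Big(2+4g-2w+\frac hg\Big)y+(4+g-2w)hy^2 .\tag{B.6}$$

By the first law, $\nu=\mu\sqrt Z\,DN$, where $N$ is the baryon number inside the isobar. If $\nu>0$ throughout a star, the Lagrangian pressure change of this zero-frequency perturbation has no zero. By Sturm comparison for the pulsation equation [16], all radial modes are then stable. At the surface, $\nu=DM$.

**Lemma.** *For $k\le17/4$, $\nu>0$ in the core, and $m_L$ and $\mathcal C_L$ increase with $k$. Moreover $u_L<1.44b$, $Z_L>0.3029$ and $y_L<3$. If $y_L>0$, then $\mathcal C_L>0.23$.*

*Proof.* Work with bare stars. Let $\delta=\partial_k$ at fixed $r$, $\omega=\delta m/(r-2m)$ and $T=\delta\dot m/\delta m=h\,\delta t/\omega$. Then

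$$\delta h=2\omega(T+h),\quad \delta g=\omega(1+T+2g),\quad \dot\omega=\omega(T-1+2h-2g),\quad \dot h=2h(1+h-2g),$$

$$\dot T=3T-h-(T+h)(T+2g),\qquad T(0)=3 .\tag{B.7}$$

A lower bound on $T$ keeps $\omega$ positive. With $\theta=-T/g$ we have

$$\rho=-\frac{\theta\omega}h,\qquad \nu=(r-2m)\omega(1-\theta),\qquad y=\frac{\theta}{h(1-\theta)} .$$

If $\theta<1$, then $\nu>0$, $Dm>0$ and $D\ln Z=-2\omega[1-\theta(1-g/h)]<0$. Also

$$g\dot\theta=(1-\theta)h(1+2g)+2\theta(g+\gamma)+\theta^2g^2>0\qquad(0\le\theta\le1).\tag{B.8}$$

By (B.6) and (B.8), it is enough to bound $\theta$ and $y$ at the bare surface.

*The case $k=17/4$.* Take $\tau=3-6.5x+2.9x^2-1.8x^3$. Then

$$3\tau-H-(\tau+H)(\tau+G)-2x\tau'=\tfrac18x(1-x)(4-3x)+0.155x^4+0.39x^5+0.18x^6>0 .$$

On $[0,0.749]$ we have $\tau>-1$ and $\tau+H>0$. By (B.3), $\tau$ is thus a strict subsolution of (B.7). Since $T=3-6.4x+O(x^2)$, we get $T\ge\tau>-1$. By (B.4), $\theta_s<7/8$ and $y_s<3$.

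*Smaller $k$.* Decrease $k$ for as long as $\theta<0.9$ throughout the star. In this range $Z>0.3029$, $g_s<1.151$ and $x\le3\mathcal C<1.046$. Hence $h-2g=1-(1-x)/Z<1.16$.

Put $\Theta=-\delta T/\omega$ and $U=T+h>0$. Varying (B.7) gives

$$\dot\Theta=(4-3U)\Theta+4U(1+U-h+2g),\qquad \Theta(0)=48/5 .$$

At $\Theta=6.25$ the right side is at least $4U^2-19.4U+25>0$. So $\Theta>6.25$ everywhere.

At the surface $\gamma=g$, and $D\theta=\delta\theta+\rho\dot\theta$ gives, for $0\le\theta\le0.9$,

$$\frac{gD\theta}{\omega}=\Theta-\theta\Big[2-\theta+(4-3\theta)g+\theta\frac gh(4+\theta g)\Big]>6.25-6.61\theta>2g\theta(1-\theta).$$

Here the bracket is convex in $\theta$, and was bounded at the two endpoints. In addition,

$$D\ln h=2\omega\,[1-\theta+\theta(g-1)/h]\le2\omega .$$

Thus $\theta_s$ and $y_s$ increase with $k$ wherever they are nonnegative. The bounds $\theta<7/8$ and $y<3$ persist, so the range extends to all $k>1$.

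Since $m_L$ increases, Theorem 1 applied to the cores shows that $u_L$ increases. Then (B.5) gives $u_L<1.44b$.

Finally, suppose $y_L>0$. Then $\theta_s>0$ for this and all larger $k$, so the bare radius decreases and $x_s>0.742$. Hence $\mathcal C_s>0.247$. By (1), $Z_L\le Z_se^{6p_L/b}<0.54$. ∎

## Appendix C: The envelope

We consider the branch $\mathcal C_L\ge0.15$, $k\le17/4$, and use $M_\odot=1.4766$ km.

### C.1 Basic bounds

Put $\eta=1.0803\ge(\mu_L/\mu_0)^2$ and $\eta_d=1.0594\ge(\mu_L/\mu_d)^2$. Integrating $g\ge m_L/(r-2m_L)$ gives

$$r\le\bar r(\mu):=\frac{2m_L}{1-Z_L\mu_L^2/\mu^2}.\tag{C.1}$$

Hence $R/r_L\le\kappa:=2\mathcal C_L/(1-\eta Z_L)<1.231$ and $u\ge b/\kappa^3$. Both $3p/u$ and $I:=\int_{r_L}^Rh\,d\ln r$ are at most $0.022\kappa^3\le0.041$.

Let $f(r)$ be positive, increasing and convex, with $f(\bar r(\mu_0))\le5f(\bar r(\mu_d))$. This holds for each $f$ used below. Then

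$$4\pi\int f\,|dp|\le\varpi\,[f(\bar r(\mu_L))+f(\bar r(\mu_d))],\qquad \varpi=1.84\times10^{-5}\ {\rm km^{-2}}.\tag{C.2}$$

To see this, note that on $[\mu_d^2,\mu_L^2]$ the weight $dp/d\mu^2$ increases, while $f(\bar r)$ is decreasing and convex. Chebyshev's integral inequality and the trapezoid bound therefore apply. The layer $\mu<\mu_d$ is absorbed by replacing $p_L$ with $2.21\ {\rm MeV\,fm^{-3}}$.

Since $dm\le4\pi r^3|dp|/g$, the choice $f=r^3(r/m_L-2)$ bounds $M-m_L$.

We also need an inequality valid in every causal star. Let $\Xi=5(u-e)-g(e+p)$. From $-\dot e\ge g(e+p)$ and $\dot g/g\le2+g$ we get $\dot\Xi\ge-3\Xi$. So $r^3\Xi$ is nondecreasing, and $\Xi\ge0$. Consequently

$$\beta\ge\frac{\sigma g}5,\qquad r_L\le r_+:=L\sqrt{\frac{3\mathcal C_L}{1+\gamma_L/5}} .\tag{C.3}$$

At $\mathcal C_L=0.15$ this gives $r_L<9.30$ km, $m_L<1.395$ km and $M-m_L<0.203$ km. The branch therefore starts below $1.1M_\odot=1.624$ km.

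### C.2 Stability and compactness

By (1), $Z\ge Z_Le^{-2I}$ in the envelope, which gives $g<1.3$. The function $\nu$ can vanish only if $y\to+\infty$.

For $y\ge0$ we may drop the $w$ terms in (B.6). The source term is at most $r/m_L$. The integrating factor of the linear term lies between $(r/r_L)^2$ and

$$\Phi=\kappa^2\eta^2\exp[I(\kappa/\mathcal C_L-2)] .$$

Comparison with a purely quadratic Riccati equation then excludes blow-up whenever

$$5.3\,I\,\Phi\left[\max(y_L,0)+\frac{1-1/\kappa}{\mathcal C_L}\right]<1 .$$

With $I$ replaced by $0.022\kappa^3$, the left side decreases with $\mathcal C_L$. It is below 0.63 for $\mathcal C_L=0.15$, $y_L\le0$, and below 0.83 for $\mathcal C_L=0.23$, $y_L=3$. By the Lemma these cases cover the branch. Every star on it is stable, and $DM>0$.

For $k=17/4$, (B.5) gives $I\ge3p_L/(u_L+3p_L)>0.0143$. Therefore

$$1-\frac{2M}R\le\eta Z_Le^{-2I}<1.0803\times0.3095\times e^{-0.0286}<0.325,$$

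so $\mathcal C>0.337$.

### C.3 Radii

For $M\le2M_\odot$, the identity $\mathcal C^3=m^2u/(3L^2b)$ gives $\mathcal C<0.276$ and $g<1$ in the envelope. There $m+4\pi r^3p$ increases outwards, so it is at most $M$. The Lemma also gives $r_L>7.9\ {\rm km}>2M$ and $m_L>1.18$ km. Hence $g\le M/(r-2M)$, and $R\le R_0$ would imply

$$r\le\frac{2M}{1-(1-2M/R_0)\mu_0^2/\mu^2}.\tag{C.4}$$

This function can replace $\bar r$ in (C.2).

*The case $M=2M_\odot$, $R_0=10.75$ km.* We get $r_L<10.17$ km and $M-m_L\le2\varpi R_0^4/m_L<0.42$ km. Then $u_L>1.44b$, contradicting the Lemma.

*The case $M=1.1M_\odot$, $R_0=10.8$ km.* The bound (C.4) is below 9.281 km at $\mu_L$ and below 10.337 km at $\mu_d$. In kilometres, (C.2) gives $M-m_L\le0.3467/m_L-0.070$. Thus $m_L>1.456$ km and $u_L>1.09b$.

On the other hand, every core with $\mathcal C_L\le0.18$ has $u_L<1.09b$. Indeed, in the core

$$r^3(u-e)=\int_0^r r^3g(e+p)\,d\ln r .$$

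While $g,\beta<0.3$ throughout the core, $g$ increases outwards, and the integrand has logarithmic derivative $5-\beta+h-4g>3.8$. Hence $u-e\le g(e+p)/3.8$, $\beta<0.24$ and $g\le g_L<0.288$. By continuity in $k$ from a vanishing core, these bounds hold up to $\mathcal C_L=0.18$. They give $u_L<1.09b$.

The core with $\mathcal C_L=0.18$ thus has $m_L>1.79$ km. So the $1.1M_\odot$ star has $\mathcal C_L<0.18$, and we have a contradiction.

## Appendix D: The tidal deformability

The logarithmic derivative $Y$ of the quadrupolar metric perturbation obeys [17]

$$\dot Y=-Y^2-(1+2g-h)Y-5h-4gw-\frac h{c_s^2}+\frac6Z+4g^2,\qquad Y(0)=2 .$$

The variable $a=Y+1-\sigma-2w+2gw$ vanishes at the centre and is continuous across density jumps. Its equation does not contain $c_s$:

$$\dot a=V-\sigma\Big[\frac{2+g}Z+(2-g)a\Big]-4w(1+a)+2gw(a-2+4\gamma+4w),\tag{D.1}$$

where $V=2(3+\gamma)/Z+(1-2\gamma)a-a^2$.

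**Positivity of $a$.** At $a=0$ the right side of (D.1) decreases with $\sigma$. By (C.3), $\sigma\le\sigma_0$, where $\sigma_0=3-2w-\beta_0$ and $\beta_0=\sigma_0g/5\le0.6g$. At $\sigma=\sigma_0$ the right side equals

$$gw(3.2+6\beta_0)+g\,[0.2-(0.4-g)\beta_0]+g^2(1+2w-4w^2).$$

This is positive, since $p\le u$ gives $w\le3/4$. Near the centre the coefficient of $a$ in (D.1) tends to $-5$, so the regular solution starts positive. Hence $a\ge0$ throughout.

**A running deformability.** The exterior matching formula [17] says that $\lambda=\Lambda M^5$ is the surface value of

$$\ell=\frac{r^5Z^2S}{3(5-FS)},\qquad S=3-4\mathcal C-Za,\qquad F={}_2F_1(1,3;6;2\mathcal C).$$

At fixed $m$, $\ell$ is constant along the vacuum flow $\dot a=V$. For $\mathcal C\le1/4$, the series for $F$ gives $F\le(3-\mathcal C)/(3-4\mathcal C)$ and $dF/d\mathcal C\le Z^{-2}$. With $\chi=\mathcal C+Za$, it follows that

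$$5-FS\ge2+\chi,\qquad \partial_a\ell=-\frac{5r^5Z^3}{3(5-FS)^2},\qquad \partial_{\mathcal C}\ell\le0\quad(0\le a\le2).\tag{D.2}$$

The binary components have masses between $1.16M_\odot$ and $1.6M_\odot$. They lie on our branch, and have $\mathcal C<0.238$ and $g<1/2$ in the envelope.

Restarting (D.1) from $a=0$ at $r_L$ can only increase the final $\ell$. The restarted solution has $a\ge0$ and $\dot a\le6.25+16g$, so $a\le6.25\ln\kappa+8\ln\eta<2$.

Convexity in $\mu^2$ gives $w/\sigma=p/(e+p)\le(1-1/\eta)/2<0.0372$. Together with $g\le1.041\gamma$, (D.1) yields

$$V-\dot a\le2.15\,\sigma(1+\chi)/Z .$$

Using (D.2) and $(2+\chi)^2\ge4(1+\chi)$, we obtain

$$d\ell\le0.9\,r^5Z^2\sigma\,d\ln r\le0.9\times4\pi\,\frac{r^6(r-2m_L)^3}{m_L^2}\,|dp| .$$

By (C.2) and (C.3), $\lambda\le\ell_0+\ell_1$, where

$$\ell_0=\frac{r_+^5Z_L^2(3-4\mathcal C_L)}{3(2+\mathcal C_L)},\qquad \ell_1=0.9\varpi\,\frac{r_+^7Z_L^3}{\mathcal C_L^2}\left[1+\eta_d^3\Big(\frac{2\mathcal C_L}{1-\eta_dZ_L}\Big)^9\right].$$

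The function $\ell_0$ is log-concave in $\mathcal C_L$, with its maximum near 0.225, and $\ell_1$ is decreasing. This gives the following upper bounds.

| $\mathcal C_L$ | $\ell_0/{\rm km^5}$ | $\ell_1/{\rm km^5}$ |
|---|---|---|
| 0.15–0.17 | 14500 | 8450 |
| 0.17–0.19 | 15800 | 6850 |
| 0.19–0.24 | 16700 | 5650 |

Thus $\lambda<\lambda_+:=23000\ {\rm km^5}$ for both components. With $j=(1+q)^2/q\ge4$,

$$\tilde\Lambda=\frac{16}{13}\,\frac{(1+12q)\lambda_1+(1+12/q)\lambda_2}{(M_1+M_2)^5}<\frac{16}{13}\,\frac{12j-22}{j^3}\,\frac{\lambda_+}{\mathcal M^5}\le\frac{\lambda_+}{2\mathcal M^5}<700 .$$

This completes the proof of Theorem 2. ∎
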